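# Convex surfaces have area at most 9/5 times the squared diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov conjectured that a closed convex surface of area $A$ and intrinsic diameter $D$ satisfies $A\le\frac\pi2D^2$. We prove $A\le\frac95D^2$. The best previous constant was $2\pi/3\approx2.094$. We also strengthen the cut-locus estimate of Freitas and Krejčiřík.

## 1. Results

A *closed convex surface* is the boundary of a convex body in $\mathbb R^3$, or a doubly covered convex plane domain, with its intrinsic metric. Every Riemannian two-sphere of nonnegative curvature is isometric to such a surface [1]. Alexandrov [1] conjectured that $A/D^2\le\pi/2\approx1.571$, the value for the doubly covered disc. The best general bounds are the following.

| Source | Bound for $A/D^2$ |
|---|---|
| Calabi–Cao [3] | $8/\pi\approx2.546$ |
| Shioya [12] | $(\sqrt{21}-3)\pi/2\approx2.486$ |
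| Stehlík [13], November 2026 | $2\pi/3\approx2.094$ |

For smooth surfaces, Freitas and Krejčiřík [6] proved $A/D^2\le\pi/2+|\mathcal C_p|/\operatorname{inj}$. Here $\operatorname{inj}$ is the injectivity radius, and $|\mathcal C_p|$ is the length of the cut locus of a point $p$ with only countably many conjugate cut points.

**Theorem A.** *Every closed convex surface satisfies $A\le\frac95D^2$.*

**Theorem B.** *For every point $p$ of a smooth Riemannian two-sphere of nonnegative curvature,*
$$\frac A{D^2}\le\frac\pi2+\frac{|\mathcal C_p|}{D}.$$

Theorem A is the main result. It does not settle the conjecture, but it reduces the possible excess over $\pi/2$ from $0.523\ldots$ to $0.229\ldots$. Theorem B removes the countability hypothesis from [6] and replaces the injectivity radius by the diameter, which is at least as large.

To prove Theorem A, we assign to certain discs on the surface a *deficit*: the area gained by replacing the disc with a cone. We choose a disc with extremal deficit, replace it by its cone, and cut the new surface into geodesic digons issuing from the apex. A small deficit keeps the apex close to the rest of the surface. A large deficit forces large deficits in the digons, by extremality. The isoperimetric profile provides the link between the two kinds of deficit.

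We use Alexandrov's vertex-merging construction, the Fiala–Hartman method of parallel curves [5, 7], and the following standard facts. *Short* means 1-Lipschitz.

* **(F1)** On a convex polyhedral surface, regions of least perimeter with prescribed area exist. Away from the vertices, their boundaries are smooth and have constant geodesic curvature. The least perimeter is a lower semicontinuous function of the area. See [4].
* **(F2)** On such a surface, the cut locus of a point $o$ is a finite tree containing all vertices other than $o$. At each point of the tree, the edges and the shortest paths to $o$ alternate. See [2, 10].
* **(F3)** At each point $y$ of such a surface, the Perelman–Petrunin gradient exponential map is a short map from the tangent cone to the surface. It agrees with the exponential map along shortest paths from $y$. See [11, §3].

## 2. Reduction to generic polyhedra

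A *polyhedral surface* will mean a flat surface with finitely many cone points, called vertices, of angle less than $2\pi$. A vertex of angle $2(\pi-t)$ has *mass* $t$. We write $m(U)$ for the total mass in $U$ and $|U|$ for its area. A polyhedral sphere has total mass $2\pi$.

Area and intrinsic diameter converge under approximation by convex polytopes [1]. It therefore suffices to prove Theorem A for a polyhedral sphere $M$.

We may also assume that **no set of vertices has mass $\pi$**. Triangulate $M$ without adding vertices. The mass of a nonempty proper set $S$ of vertices is an analytic function of the edge lengths, on the convex domain defined by the strict triangle inequalities. It is nonconstant: take edge lengths $r_i+r_j$, and compare the limits as the $r_i$ with $i\in S$ tend to $0$ and to $\infty$. So an arbitrarily small perturbation gives the required property.

We normalize $D=1$ and assume $A>\pi/2$, since otherwise there is nothing to prove. For $0<v<A$, let $I(v)$ be the least perimeter of a region of area $v$ in $M$.

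## 3. Caps

A *cap* is a closed disc $K\subset M$ whose boundary avoids the vertices and has constant geodesic curvature $1/R>0$ towards $K$. Put $t=m(K)$ and $s=\pi-t$. By Gauss–Bonnet, $\partial K$ has length $2sR$, so $t<\pi$. The *deficit* of $K$ is $\Delta_K=sR^2-|K|$. Thus
$$\tfrac14\operatorname{length}(\partial K)^2=s\,(|K|+\Delta_K).\tag{1}$$
If $t=0$, then $K$ is a Euclidean disc and $\Delta_K=0$.

**Lemma 1.** *A region of least perimeter in $M$ is a cap or the complement of a cap.*

*Proof.* The boundary has finite length and constant curvature, so only finitely many of its arcs can end at a given vertex. If any do, they bound a sector of angle less than $\pi$. Cutting off this corner at scale $\varepsilon$ saves length of order $\varepsilon$, and the area can be restored at cost $O(\varepsilon^2)$. Hence the boundary avoids the vertices.

Its curvature $k$ is nonzero, since a simple closed geodesic would enclose mass $\pi$. Move a boundary component of length $L$ parallel to itself so as to add signed area $v$. Its length becomes $\sqrt{L^2+2kLv}$, which is strictly concave in $v$. If there were two components, transferring area between them would reduce the perimeter. So the boundary is connected. ∎

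**Lemma 2.** *Let $K$ be a cap of mass $t>0$, and put $\alpha=(\pi-t)/2$. Then $\Delta_K\ge0$. Define $H\ge0$ by $\Delta_K=2H^2\tan\alpha$. There is a polyhedral sphere $M'$, with a vertex $o$ of mass $t$, such that:*

1. *$|M'|=A+\Delta_K$;*
2. *there is a short map $M'\to M$ taking the vertices other than $o$ to distinct vertices of the same masses;*
3. *every point of $M'$ is within distance $1+H$ of $o$.*

*Proof.* Suppose $K$ contains two vertices, of masses $t_1,t_2$. Cut along a shortest path in $K$ between them; by convexity it lies in the interior. Insert two copies of the triangle with this base and base angles $t_1,t_2$, glued to each other along their other two sides. The two vertices are replaced by one of mass $t_1+t_2$, and the area increases. Nearest-point projection of the triangles to their base gives a short map back to $K$.

Repeat until a disc $\widehat K$ with a single vertex $o$ remains. In a planar development of $\widehat K$, the holonomy is a nontrivial rotation about $o$. It preserves the circle into which the boundary develops, so that circle is centred at $o$. Hence $\widehat K$ is the ball of radius $R$ about the apex of a cone, and $|\widehat K|=sR^2$. Replacing $K$ by $\widehat K$ gives $M'$, and proves $\Delta_K\ge0$ and assertions 1 and 2.

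Let $p\in K$ be farthest from $\partial K$. Write its distance to $\partial K$ as $R-h$, where $h\ge0$ because the inward normals focus at distance $R$. For $q$ outside the interior of $K$,
$$d_{M'}(o,q)=R+d_M(q,\partial K)\le h+d_M(p,q)\le h+1.$$
In particular $R\le h+1$. It remains to prove $h\le H$, and we may assume $h>0$.

The shortest paths from $p$ to $\partial K$ cut $K$ into finitely many sectors. Let the $i$th have angle $2\beta_i$ at $p$ and boundary arc of length $2\alpha_iR$. Maximality of $p$ gives $\beta_i\le\pi/2$. Also $\sum\alpha_i=2\alpha$ and $\sum\beta_i\le\pi$. By Gauss–Bonnet the interior of the sector has mass $\beta_i-\alpha_i$. This is positive, since a flat sector would force $h=0$.

Each sector is convex, so we can merge its interior vertices into one without decreasing its area. Developing as before identifies the result as two copies of the following plane figure. Take a circular sector of radius $R$ and angle $\alpha_i$. Remove at its centre a triangle with a radial side of length $h$ and adjacent angles $\alpha_i$ and $\pi-\beta_i$. Consequently
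$$\Delta_K\ge h^2\sum_i k(\alpha_i,\beta_i),\qquad k(a,\beta)=\frac{\sin a\sin\beta}{\sin(\beta-a)}.$$

For $0<\beta\le\pi/2$, put $W(\beta)=\max_{0\le a<\beta}\,[a\sec^2\alpha-k(a,\beta)]$. The maximizer satisfies $\sin(\beta-a)=\cos\alpha\sin\beta$, and
$$W'(\beta)=\frac{\sin^2a}{\sin^2(\beta-a)}=\Big(\sqrt{\tan^2\alpha+\cos^2\beta}-\cos\beta\Big)^2.$$
Thus $W$ is increasing and convex, with $W(0+)=0$ and $W(\pi/2)=\alpha\sec^2\alpha-\tan\alpha$. It follows that $\sum W(\beta_i)\le2W(\pi/2)$, so
$$\sum_i k(\alpha_i,\beta_i)\ge2\alpha\sec^2\alpha-2W(\pi/2)=2\tan\alpha.$$
Therefore $h\le H$. ∎

## 4. Digons

Let $M'$, $o$, $\alpha$ be as in Lemma 2, and let $y\ne o$. Cutting along all shortest paths from $o$ to $y$ divides $M'$ into *digons*. If there is only one such path, the digon is the slit surface.

A digon $G$ with angles $2a$ at $o$ and $2b$ at $y$ has interior mass $a+b$. Let $\ell=d(o,y)$. If $a+b<\pi$, define the *deficit* of $G$ by
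$$\Delta_G=\ell^2\kappa(a,b)-|G|,\qquad \kappa(a,b)=\frac{\sin a\sin b}{\sin(a+b)}\le\frac12\tan\frac{a+b}2.\tag{2}$$
The quantity $\ell^2\kappa(a,b)$ is twice the area of the triangle with base $\ell$ and base angles $a,b$.

**Lemma 3.** *The point $y$ can be chosen so that the digons satisfy*
$$a_j+b_j<\pi,\qquad\min(a_j,b_j)\le\alpha,\qquad\sum a_j=2\alpha,\qquad\sum b_j\le\pi.\tag{3}$$

*Proof.* The last two conditions always hold. Call a digon *good* if it satisfies the first two.

At an interior point of an edge of the cut locus there are two digons, with $a+a'=2\alpha$ and $b+b'=\pi$. At least one is good. Indeed, if $a+b\ge\pi$, then $a'+b'\le2\alpha<\pi$. If $a,b>\alpha$, then $a'<\alpha$ and $a'+b'<\pi$.

Along an open edge the two masses are constant, so goodness of either digon is a closed condition. If both digons are good at some point, we are done. Otherwise the same digon is good along the whole edge, and we orient the edge to point into that digon. A finite oriented tree has a node $y$ at which all edges point outwards. By (F2), each digon at $y$ is a limit of good digons of the same mass, and so is good. ∎

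The next lemma is the key step. The digon lies in $M'$ and may overlap the inserted cone, but the conclusion concerns the isoperimetric profile of $M$.

**Lemma 4.** *If a digon $G\subset M'$ has interior mass $\pi-s$ with $s>0$, then*
$$\tfrac14I(v)^2\le s\,(v+\Delta_G)\qquad(0<v<A).$$
*In particular $\Delta_G\ge0$.*

*Proof.* **Step 1: completing $G$ to a plane.** Extend the triangle with base $\ell$ and base angles $a,b$ beyond its base, to an infinite wedge of angle $s$. Double the wedge to obtain a cone, and replace the doubled triangle by $G$. The result is a complete polyhedral plane $X$ whose vertices are the interior vertices of $G$.

We claim that the natural map $G\to M'$ extends to a short map $X\to M'$. If $a,b\le\pi/2$, use nearest-point projection of each half of $X\setminus G$ onto its base.

Otherwise suppose $b>\pi/2$; the case $a>\pi/2$ is the same. Cut $X\setminus G$ along the ray from $o$ and lay it flat. This gives a convex plane region with corners $o^+,y,o^-$. Apply nearest-point projection onto the triangle $o^+yo^-$. Each boundary ray makes angles $\pi-a$ and $3\pi/2-a-b$, both obtuse, with the adjacent sides of this triangle. The rays therefore project to $o^\pm$.

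The triangle has angle $2\pi-2b$ at $y$. Map it into the sector of the tangent cone at $y$ complementary to $G$, compressing angles if $y$ is a vertex. Then apply (F3). The two sides at $y$ go to the sides of $G$, and both $o^\pm$ go to $o$. This proves the claim.

Composing with the map in Lemma 2 gives a short map $\varphi:X\to M$. It takes the vertices of $X$ to distinct vertices of the same masses.

**Step 2: parallel curves in $X$.** For large $R$, the circle of radius $R$ about the apex of the original cone bounds a convex disc $X_R\subset X$. Put $u=R-d(\cdot,\partial X_R)$ on $X_R$. These functions agree for different large $R$ and define a convex function on $X$. Write $r_0=\min u\ge0$ and $X_r=\{u\le r\}$.

Let $\mathcal T$ be the cut locus of $\partial X_R$ in $X_R$. It is a finite graph containing all vertices of $X$. In a development, each edge lies on the bisector of two centres, and $u$ is the distance to either centre. After subdividing, $u$ is strictly monotone on each edge and every vertex of $X$ is a node. The set $\mathcal T\cap X_r$ is connected, because the convex set $X_r$ retracts onto it along the inward normals.

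The curve $\partial X_r$ consists of circular arcs with corners on $\mathcal T$. At a corner $x$ inside an edge, let $2\beta(x)$ be the exterior angle. Then $u$ has slope $\cos\beta(x)$ along that edge. The length $L_X(r)$ of $\partial X_r$ is continuous and piecewise smooth, with $L_X(r_0+)=0$. First variation and Gauss–Bonnet give
$$L_X'(r)=2\pi-2m(X_r)+2\sum_{x\in\mathcal T,\ u(x)=r}\big(\tan\beta(x)-\beta(x)\big)\ \ge\ 2s.\tag{4}$$
For large $r$, we have $L_X(r)=2sr$ and $|X_r|=sr^2-\Delta_G$.

**Step 3: parallel curves in $M$.** Define a short map $\psi:\mathcal T\to M$ as follows. It agrees with $\varphi$ at the nodes and maps each edge at constant speed to a shortest path. Put
$$F(q)=\min_{x\in\mathcal T}\big[u(x)+d(\psi(x),q)\big],\qquad U_r=\{F\le r\}=\bigcup_{x\in\mathcal T\cap X_r}\overline B\big(\psi(x),r-u(x)\big).$$
For $r>r_0$, the set $U_r$ is connected and $m(U_r)\ge m(X_r)$. Let $L(r)$ be its perimeter. Since $|\nabla F|=1$ almost everywhere, $|U_r|=\int_{r_0}^rL$.

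Distances on $M$ are computed from finitely many unfoldings, so $F$ is semialgebraic on each face. Hence, apart from finitely many $r\in(r_0,\max F)$, the boundary $\partial U_r$ consists of disjoint piecewise analytic simple closed curves. They avoid the vertices and move with unit normal speed. If $2\gamma_i\in(-\pi,\pi)$ are their exterior angles, the same computation gives
$$L'(r)=2\pi\chi(U_r)-2m(U_r)+2\sum_i(\tan\gamma_i-\gamma_i).\tag{5}$$
Here $\chi(U_r)\le1$, and corners with $\gamma_i\le0$ contribute nonpositive terms.

A corner with $\gamma_i>0$ cannot lie on the boundary of a ball of positive radius contained in $U_r$. It therefore equals $\psi(x)$ for some $x$ with $u(x)=r$. Move back a distance $\varepsilon$ along the edge through $x$. This shows that $U_r$ contains a ball of radius $(\cos\beta(x)+o(1))\varepsilon$ centred within $\varepsilon$ of the corner. Thus $\gamma_i\le\beta(x)$. Comparing (4) and (5) gives $L'\le L_X'$.

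We also need that $L$ has no upward jumps. Take regular values $r<r'$ on either side of an exceptional value, and fix $\delta>0$. Consider the part of $\partial U_{r'}$ coming from balls that had radius at least $\delta$ at time $r$. It is reached along normals from points of $\partial U_r$ where the curvature is at most $1/\delta$. Its length is therefore at most $(1+(r'-r)/\delta)L(r)$.

The remaining part lies in a bounded number of discs whose radii tend to zero with $\delta$ and $r'-r$. The level curves have bounded algebraic complexity, so the length of this part tends to zero by Crofton's formula. Letting $r'-r\to0$ and then $\delta\to0$ excludes upward jumps. The same estimate gives $L(r_0+)=0$.

**Step 4: integration.** It follows that $L\le L_X$. Since $L'-2s\le L_X'-2s$ and the right side is nonnegative,
$$L(r)^2-4s|U_r|\le\int_{r_0}^r2L\,(L'-2s)\le\int_{r_0}^\infty2L_X\,(L_X'-2s)=4s\Delta_G.$$
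As $r$ increases, $|U_r|$ takes every value in $(0,A)$. This proves the inequality for all but finitely many $v$, and lower semicontinuity of $I$ gives the rest. Letting $v\to0$ gives $\Delta_G\ge0$. ∎

## 5. Extremal caps

Define
$$\mu=\min\Big\{\frac12,\ \inf_K\Big(\Delta_K+\frac{m(K)}4\Big)\cot\frac{m(K)}2\Big\},\qquad f(t)=\mu\tan\frac t2-\frac t4,$$
where $K$ ranges over the caps of positive mass in $M$. Only finitely many masses occur, so $\mu>0$. Every cap, including those of mass zero, satisfies $\Delta_K\ge f(m(K))$.

**Lemma 5.** *In any surface $M'$ given by Lemma 2, a digon $G$ of interior mass $\tau<\pi$ satisfies $\Delta_G\ge f(\tau)$.*

*Proof.* By Lemma 4 we may assume $f(\tau)>0$. On $[0,\pi]$ put
$$g(s)=sf(\pi-s)=\mu s\cot\frac s2-\frac{s(\pi-s)}4.$$
Since $\mu\le\frac12$ and $\frac s2\cot\frac s2\ge\cos^2\frac s2$,
$$g''(s)=\frac12-\mu\,\frac{1-\frac s2\cot\frac s2}{\sin^2\frac s2}\ge0.$$
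Let $s_0=\pi-\tau$ and $v=-g'(s_0)$. We have $g'(0)=-\pi/4$ and $g(s_0)>0=g(\pi)$. Convexity therefore gives $0<v\le\pi/4<A/2$.

By Lemma 1, $I(v)$ is the perimeter of a cap of area $v$ or $A-v$. In either case its area is at least $v$. If its mass is $\pi-s$, then (1) and convexity give
$$\tfrac14I(v)^2\ge sv+g(s)\ge s_0v+g(s_0)=s_0\big(v+f(\tau)\big).$$
Now apply Lemma 4. ∎

The remaining ingredient is an elementary inequality, proved in Section 6.

**Proposition 6.** *Let $0<t<\pi$, $\alpha=(\pi-t)/2$, $H\ge0$ and $0<w\le1$ satisfy*
$$\frac{w^2}2\tan\frac t2-\frac t4=2H^2\tan\alpha.$$
*Let finitely many positive numbers $a_j,b_j$ satisfy (3), and put $t_j=a_j+b_j$. Then*
$$Q:=\sum_j\Big[(1+H)^2\kappa(a_j,b_j)-\frac{w^2}2\tan\frac{t_j}2+\frac{t_j}4\Big]-2H^2\tan\alpha\ \le\ \frac95.$$

*Proof of Theorem A.* Take any cap $K$ of positive mass, and let $H_K$ be the number given by Lemma 2. Cut $M'$ into digons as in Lemma 3. Their sides have length at most $1+H_K$, so (2) and Lemma 5 give
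$$A+\Delta_K\le\sum_j\big[(1+H_K)^2\kappa(a_j,b_j)-f(a_j+b_j)\big].\tag{6}$$

If $\mu=\frac12$, take for $K$ a small ball about a vertex. Then $\Delta_K=H_K=0$, and (2) and (6) give $A\le\frac14\sum(a_j+b_j)\le\pi/2$.

If $\mu<\frac12$, there are caps $K_n$ of a common mass $t$ with $\Delta_{K_n}\to f(t)$. Write $f(t)=2H^2\tan\alpha$ and $w^2=2\mu$, so that $H_{K_n}\to H$. Each digon contains a nonempty set of original vertices, of mass less than $\pi$. By (2), the sums $\sum\kappa(a_j,b_j)$ are therefore bounded independently of $n$. Now (6) and Proposition 6 give $A\le\frac95+o(1)$. ∎

## 6. Proof of Proposition 6

### 6.1. Parameters

Put
$$x=\tan\frac t4\in(0,1),\qquad z=x^2,\qquad T=2\tan\alpha=\frac{1-z}x,\qquad\rho=1+H,\qquad\xi=\frac{TH}x,$$
$$e=\frac{x-\arctan x}{x^3}=\int_0^1\frac{r^2\,dr}{1+zr^2}\le\frac13,\qquad J=e-(\xi-1)^2,$$
$$\Lambda=(1-z)\rho=1-z+\xi z,\qquad Y=\rho\sin\alpha=\frac\Lambda{1+z}.$$
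The integral shows that $e$ decreases and $xe$ increases with $x\in(0,1]$. The hypothesis on $w$ reads $w^2=T^2H^2+Tt/4$, that is,
$$w^2=\xi^2z+(1-z)(1-ez)=\Lambda^2-z(1-z)J.\tag{7}$$
By Cauchy–Schwarz, $\Lambda^2\le w^2\big(z+\frac{1-z}{1-ez}\big)\le w^2(1+z/3)$. Hence
$$\frac{Y^2}{w^2}\le\frac{1+z/3}{(1+z)^2}<1.\tag{8}$$

We distinguish three cases and choose a parameter $\eta$ in each.

* **Case I:** $J\le0$. Take $\eta=1$.
* **Case II:** $J>0$ and $z\le1/3$. Take $\eta=1$.
* **Case III:** $J>0$ and $z>1/3$. Take $\eta=1/(2x)$.

Set $c=(1-\eta^2)/4\in[0,3/16]$. For $0<y<1$ and $0<a\le\alpha$, define
$$B(y)=\min_{0<\tau<\pi}\Big[y^2\cot\tau+\frac12\tan\frac\tau2-c\tau\Big],\qquad\Phi(a)=\rho^2\sin a\cos a-w^2B\Big(\frac{\rho\sin a}w\Big).$$
With $\sigma=\tan(\tau/2)$, the expression being minimized is
$$\frac{y^2}{2\sigma}+\frac{(1-y^2)\sigma}2-2c\arctan\sigma.\tag{9}$$

### 6.2. The function $\Phi(a)/a$ is nonnegative and nondecreasing

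In Cases I and II we have $c=0$ and $B(y)=y\sqrt{1-y^2}$. Thus
$$\Phi(a)=\frac{\rho(\rho^2-w^2)\tan a}{\rho+\sqrt{w^2-(\rho^2-w^2)\tan^2a}},$$
and the assertion follows from $\rho\ge w$.

In Case III put $q(y)=B(y)/y$. At the minimizing $\tau$, write $S=\sin(\tau/2)$ and $C=\cos(\tau/2)$. The minimizer is uniquely determined by $y^2=S^2(1-4cC^2)$, and $B'(y)=2y\cot\tau$. Therefore
$$-y^2q'(y)=\frac{S^3}C-c(\tau-\sin\tau\cos\tau).$$
Comparing derivatives gives $\tau-\sin\tau\cos\tau\le\frac{16}3S^3$. Hence
$$-\frac{q'(y)}y\ge\frac{1/C-16c/3}{(1-4cC^2)^{3/2}}\ge\frac{1-16c/3}{\eta^3}=\frac83x(1-z).\tag{10}$$
The second inequality holds because the derivative of the fraction with respect to $C$ has the sign of $1-1/C-(1-8cC)^2\le0$.

By (8), only values $y^2\le5/8$ occur. At $y^2=5/8$, the inequality $2\arctan\sigma\le\frac43+\frac\sigma2$ bounds (9) below by
$$\frac5{16\sigma}+\frac{3\sigma}{32}-\frac14>0.$$
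Since $q$ decreases, $q\ge0$ throughout the relevant range.

Now put $y=(\rho/w)\sin a$ and $n=(\rho/w)\cos a$, so that
$$\Phi(a)=\rho w\,(n-q)\sin a,\qquad 0\le q\le\sqrt{1-y^2}\le n.$$
Since $J>0$, (7) gives $\Lambda\ge w$. Hence $n\ge\frac Yw\cot\alpha\ge\frac{2x}{(1-z)(1+z)}$. By (10) and $z>1/3$,
$$\frac d{da}(n-q)=-y-nq'(y)\ge y\Big(\frac{16z}{3(1+z)}-1\Big)\ge\frac y3\ge\frac{\tan a}3(n-q).$$
So $(n-q)\cos^{1/3}a$ is nondecreasing.

The function $\sin a/(a\cos^{1/3}a)$ is also nondecreasing. Its logarithmic derivative is nonnegative because $\arctan r\ge3r/(3+r^2)$ for $r\ge0$, as one checks by differentiation. Multiplying the two functions proves the assertion.

### 6.3. Summation

We have $\kappa(a,b)=\sin a\cos a-\sin^2a\cot(a+b)$, and $\kappa$ is symmetric. By (3) and §6.2,
$$\rho^2\kappa(a_j,b_j)-\frac{w^2}2\tan\frac{t_j}2+cw^2t_j\le\Phi\big(\min(a_j,b_j)\big)\le\frac{a_j}\alpha\Phi(\alpha).$$
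Since $\sum a_j=2\alpha$ and $\sum t_j\le2\pi-t$,
$$Q\le2\Phi(\alpha)+\Big(\frac14-cw^2\Big)(2\pi-t)-TH^2.\tag{11}$$

Put $N=\eta^2w^2-(1-z)J$. We check that $N\ge0$. If $\eta=1$, this follows from $w^2\ge\frac23(1-z)$ and $J\le\frac13$. In Case III, (7) gives $\eta^2w^2\ge(1-z)(\xi^2/4+1/6)$. Since $\xi^2/4+(\xi-1)^2\ge1/5$, we obtain $N\ge(1-z)(\frac15+\frac16-\frac13)>0$.

By (7),
$$P:=w^2-Y^2-\frac{4cw^2z}{1+z}=\frac{z\,\big(\Lambda^2+(1+z)N\big)}{(1+z)^2}>0.$$
Insert into (9) the tangent-line bound at $\sigma=1/x$,
$$2\arctan\sigma\le\pi-\frac t2+\frac{2z}{1+z}\Big(\sigma-\frac1x\Big),$$
and minimize over $\sigma$. This gives
$$w^2B(Y/w)\ge Y\sqrt P-cw^2\Big(\pi-\frac t2-\frac{2x}{1+z}\Big).$$
Substitute this into (11), and use the identities
$$\rho^2\sin2\alpha+TY^2=T\rho^2,\qquad2Y\sqrt P=xY^2+\frac Px-\frac{(\sqrt P-xY)^2}x.$$
The result is
$$Q\le\frac\pi2+\Big[T(1+2H)-\frac{w^2}x-\frac t4\Big]+\frac{(\sqrt P-xY)^2}x.$$
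By (7) and $t/4=x-exz$, the bracket equals $xJ$. Therefore
$$Q-\frac\pi2\le x\big(J+E(\Lambda,N)\big),\tag{12}$$
where
$$E(\Lambda,N)=\Bigg(\frac{\sqrt{\Lambda^2+(1+z)N}-\Lambda}{1+z}\Bigg)^2=\frac{N^2}{\big(\Lambda+\sqrt{\Lambda^2+(1+z)N}\big)^2}.$$
For $\Lambda>0$ and $N\ge0$, the function $E$ is nonincreasing in $\Lambda$. It also satisfies
$$0\le\partial_NE\le\frac1{1+z},\qquad E(\lambda\Lambda,\lambda^2N)=\lambda^2E(\Lambda,N)\quad(\lambda>0).$$

### 6.4. The three cases

Since $\frac95-\frac\pi2>0.2292$, it suffices to bound (12) by $0.2292$.

**Case I.** By (7), $\Lambda\le w\le1$ and $N=\Lambda^2+(1-z^2)|J|$. Hence $E(\Lambda,N)\le E(1,1)+|J|$, and (12) is at most $E(1,1)\le(1+\sqrt2)^{-2}<0.18$.

In the other two cases $w\le\Lambda$ and $w\le1$, so
$$E(\Lambda,N)\le w^2E(1,N/w^2)\le E\big(1,\eta^2-(1-z)J\big).\tag{13}$$

**Case II.** The function $J+E(1,1-(1-z)J)$ is nondecreasing in $J$, and $J\le e$. So (12) is at most
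$$xe+\frac{xu^2}{\big(1+\sqrt{1+(1+x^2)u}\big)^2},\qquad u=1-(1-z)e\in(0,1).$$
Both $xe$ and $u$ increase with $x$. The fraction increases in $u$. It also increases in $x$ for fixed $u$, since its logarithmic derivative is at least $1/x-x$.

The maximum is therefore at $x=1/\sqrt3$, where $e=3-\sqrt3\,\pi/2$. Its value is less than $0.1613+0.0641=0.2254$.

**Case III.** By (13), the quantity (12) is at most $h_1(x)+h_2(x)$, where
$$h_1(x)=xe=\frac{x-\arctan x}{x^2},\qquad h_2(x)=xE\Big(1,\frac1{4z}\Big)=\frac1{4x\big(2x+\sqrt{1+5x^2}\big)^2}.$$
The function $h_1$ increases and $h_2$ decreases. On an interval $[x_0,x_1]$ their sum is thus at most $h_1(x_1)+h_2(x_0)$. The following values are rounded up.

| $[x_0,x_1]$ | $h_1(x_1)$ | $h_2(x_0)$ | Sum |
|---|---|---|---|
| $[1/\sqrt3,\ 0.64]$ | 0.1726 | 0.0558 | 0.2284 |
| $[0.64,\ 0.72]$ | 0.1852 | 0.0427 | 0.2279 |
| $[0.72,\ 0.81]$ | 0.1970 | 0.0313 | 0.2283 |
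| $[0.81,\ 0.90]$ | 0.2065 | 0.0227 | 0.2292 |
| $[0.90,\ 0.96]$ | 0.2116 | 0.0170 | 0.2286 |
| $[0.96,\ 1]$ | 0.2147 | 0.0142 | 0.2289 |

This proves Proposition 6 and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

We apply the two-sided comparison of [6] to each geodesic separately, without symmetrizing. Write the metric in polar coordinates about $p$ as $dr^2+F(r,\theta)^2d\theta^2$, for $0<r<d(\theta)$, where $d(\theta)\le D$ is the distance to the cut point. Put
$$b(\theta)=F(d(\theta),\theta),\qquad n(\theta)=1-\partial_rF(d(\theta),\theta).$$
By the Jacobi equation, $F$ is concave in $r$ and $n\ge0$. By Gauss–Bonnet, $\int n\,d\theta=4\pi$.

Concavity gives $F\le r$ and $F\le b+(n-1)(d-r)$. Use the first bound on $[0,d/2]$ and the second on $[d/2,d]$. Then
$$\int_0^dF\,dr\le\frac{nd^2}8+\frac{bd}2\le\frac{nD^2}8+\frac{bD}2.$$
Hence $A\le\frac\pi2D^2+\frac D2\int b\,d\theta$.

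The map sending $\theta$ to its cut point is Lipschitz [9], with speed $\sqrt{b^2+d'^2}\ge b$ almost everywhere. Outside a set of one-dimensional Hausdorff measure zero, every cut point is reached by exactly two shortest paths [8]. The area formula gives $\int b\,d\theta\le2|\mathcal C_p|$, which proves the theorem. ∎
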